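# A short proof of the Behrndt–Rohleder theorem on spectra and Dirichlet-to-Neumann maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Behrndt and Rohleder described the spectrum of a selfadjoint elliptic operator on $\mathbb R^n$ through the Dirichlet-to-Neumann maps on a closed hypersurface. We give a short proof of both forms of their theorem, under the original hypotheses. Extension theory and local simplicity are replaced by a dimension count: an invariant space of functions that have spectrum in a fixed bounded interval and vanish on the hypersurface is finite-dimensional. The count also shows that the exceptional set in the theorem is discrete.

## 1. The theorem

Let $n\ge2$ and

$$
L=-\sum_{j,k=1}^n\partial_j a_{jk}\partial_k+\sum_{j=1}^n\bigl(a_j\partial_j-\partial_j\overline{a_j}\bigr)+a .
$$

The functions $a_{jk}=\overline{a_{kj}}$ and $a_j$ are smooth and bounded together with their derivatives, and $a\in L^\infty(\mathbb R^n)$ is real. We assume $\sum a_{jk}(x)\xi_j\xi_k\ge c|\xi|^2$ for some $c>0$ and all $x,\xi\in\mathbb R^n$. Let $A$ be the selfadjoint realization of $L$ in $\mathcal H=L^2(\mathbb R^n)$, with domain $H^2(\mathbb R^n)$ and spectral measure $E$. Inner products are linear in the first argument.

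Let $\Omega_-$ be a bounded domain with smooth boundary $\Sigma$, and let $\Omega_+=\mathbb R^n\setminus\overline{\Omega_-}$. Write $\gamma_\pm w$ for the trace of $w$ from $\Omega_\pm$. With $\nu^\pm$ the outer unit normal of $\Omega_\pm$, the conormal derivatives are

$$
\partial_\pm w=\sum_{j,k}a_{jk}\nu_j^\pm\,\gamma_\pm\partial_kw+\sum_j\overline{a_j}\,\nu_j^\pm\,\gamma_\pm w .
$$

For $z\in\mathbb C\setminus\mathbb R$, the Dirichlet-to-Neumann maps $\Lambda_\pm(z):H^{3/2}(\Sigma)\to H^{1/2}(\Sigma)$ send $\gamma_\pm w$ to $\partial_\pm w$, where $w\in H^2(\Omega_\pm)$ solves $Lw=zw$. They are injective by Green's formula.

We treat two operator functions at once. Each acts in a Hilbert space $\mathcal G$, has a dense domain $\mathcal D$, and comes with a trace map $C:H^2(\mathbb R^n)\to\mathcal G$.

**Case I.** $\mathcal G=L^2(\Sigma)$, $\mathcal D=H^{1/2}(\Sigma)$, $Cu=\gamma_-u$, and

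$$
M(z)=\bigl(\Lambda_-(z)+\Lambda_+(z)\bigr)^{-1}.
$$

**Case II.** $\mathcal G=L^2(\Sigma)^2$, $\mathcal D=H^{1/2}(\Sigma)\times H^{3/2}(\Sigma)$, $Cu=(\gamma_-u,\partial_+u)$, and

$$
M(z)=\begin{pmatrix}\Lambda_-(z)&1\\1&-\Lambda_+(z)^{-1}\end{pmatrix}^{-1}.
$$

The existence of these inverses is checked in Section 5. The exceptional set is

$$
Z=\{\lambda\in\mathbb R:\ Au=\lambda u\text{ and }Cu=0\text{ for some }u\ne0\}.
$$

In Case I it is the set $\sigma_{\rm p}(S)$ of [BR15], where $S$ is the restriction of $A$ to functions vanishing on $\Sigma$.

We say that $M$ *continues analytically into* $\lambda\in\mathbb R$ if there is a disc $O$ centred at $\lambda$ such that every $M(\cdot)g$, $g\in\mathcal D$, extends holomorphically from $O\setminus\mathbb R$ to $O$. We call $\lambda$ a *pole* of $M$ if, for some such disc, all these functions extend to $O\setminus\{\lambda\}$ and at least one has a pole at $\lambda$. For $g\in\mathcal D$ put

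$$
R_\lambda g=\lim_{\eta\downarrow0}i\eta M(\lambda+i\eta)g,
\qquad
p_g(x)=\lim_{y\downarrow0}\operatorname{Im}\bigl(M(x+iy)g,g\bigr),
$$

whenever the limits exist; $p_g(x)=+\infty$ is allowed.

For $X\subset\mathbb R$, let $\operatorname{cl}_{\rm ac}X$ be the set of points all of whose neighbourhoods meet $X$ in positive Lebesgue measure. Let $\operatorname{cl}_{\rm c}X$ be the set of points all of whose neighbourhoods meet $X$ in an uncountable set. Thus an open set $U$ misses $\operatorname{cl}_{\rm ac}X$ exactly when $|U\cap X|=0$, and misses $\operatorname{cl}_{\rm c}X$ exactly when $U\cap X$ is countable. Finally, $\sigma_{\rm c}(A)=\sigma(A)\setminus\sigma_{\rm p}(A)$.

**Theorem.** *In Case I the set $Z$ has no accumulation point in $\mathbb R$. In Case II it is empty. In both cases the following hold for every $\lambda\in\mathbb R\setminus Z$ and every open interval $\Delta\subset\mathbb R$, which may meet $Z$.*

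**(i)** *$\lambda\in\sigma_{\rm p}(A)$ if and only if $R_\lambda\ne0$. The map $\tau=C|_{\ker(A-\lambda)}$ is a bijection onto $\operatorname{ran}R_\lambda$ if the multiplicity is finite. In general it is a bijection onto the closure of $\operatorname{ran}R_\lambda$ in the normed space $\operatorname{ran}\tau\subset\mathcal G$.*

**(ii)** *$\lambda$ is an isolated eigenvalue of $A$ if and only if it is a pole of $M$. In that case $R_\lambda g=\operatorname{Res}_\lambda M(\cdot)g$ for all $g\in\mathcal D$.*

**(iii)** *$\lambda\in\rho(A)$ if and only if $M$ continues analytically into $\lambda$.*

**(iv)** *$\lambda\in\sigma_{\rm c}(A)$ if and only if $R_\lambda=0$ and $M$ does not continue analytically into $\lambda$.*

**(v)** *With $X_g=\{x\in\Delta:0<p_g(x)<\infty\}$,*

$$
\overline{\sigma_{\rm ac}(A)\cap\Delta}=\overline{\bigcup_{g\in\mathcal D}\operatorname{cl}_{\rm ac}X_g}.
$$

*In particular, $\sigma_{\rm ac}(A)\cap\Delta=\emptyset$ if and only if each $p_g$ vanishes almost everywhere on $\Delta$.*

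**(vi)** *With $Y_g=\{x\in\Delta:p_g(x)=+\infty,\ \lim_{y\downarrow0}y(M(x+iy)g,g)=0\}$,*

$$
\sigma_{\rm sc}(A)\cap\Delta\subset\overline{\bigcup_{g\in\mathcal D}\operatorname{cl}_{\rm c}Y_g}.
$$

*In particular, $\sigma_{\rm sc}(A)\cap\Delta=\emptyset$ if each $Y_g$ is countable.*

## 2. Previous work and what is new

Statements (i)–(vi) are due to Behrndt and Rohleder. Case I is [BR15, Theorem 4.1], where (ii)–(iv) are stated for $\lambda\notin\overline Z$. Case II is [BR15, Theorem 4.7] together with the remark preceding it. Earlier results include the abstract theory for simple symmetric operators in [BMN02] and the case of exterior domains in [BR16]. The monograph [BHS20] gives a later account of the abstract theory. I know of no proof of the theorem above other than that of [BR15].

That proof has three layers.

1. It imports the theory of quasi boundary triples from [BL07], and develops a spectral theory of their Weyl functions under a condition called local simplicity.
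2. It imports two theorems, from [BR12] and [BR16], saying that the interior and exterior minimal operators are simple.
3. In Case I it deduces local simplicity of $S$ by separating the interior and exterior parts of the defect vectors [BR15, Lemma 4.3]. This takes Stone's formula on each gap of the interior Dirichlet spectrum and a further limiting argument at each interior eigenvalue.

**What is new** is a proof that needs no simplicity theorem, no separation argument and no extension theory. Their place is taken by Lemma 1, whose proof is two paragraphs long and serves both cases. Only the spectral measure of $A$ and the interior Dirichlet eigenfunctions appear; the exterior Dirichlet operator is needed only to define $\Lambda_+$. Lemma 1 also gives the discreteness of $Z$, so the undetectable accumulation points allowed for in [BR15] never occur.

Several ingredients are known. Discreteness of the interior spectrum is used in [BR15], and a related uniqueness theorem for closed hypersurfaces and the Laplacian is in [ABK96]. Adding a variable in order to apply unique continuation is a standard device; see [JL99], [BS01] and [BR16]. The boundary maps in Section 5 are those of [BR15]. The formulas of Lemma 2 are standard Weyl function identities (cf. [BL07]), which we derive directly.

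## 3. Classical tools

Besides the spectral theorem we use three classical facts. The original proof relies on all three as well.

**(E) Elliptic boundary theory** (see [LM72], [McL00]). The operator $A$ is selfadjoint, and its graph norm is equivalent to the $H^2$ norm. The Dirichlet realizations of $L$ on $H^2(\Omega_\pm)\cap H_0^1(\Omega_\pm)$ are selfadjoint, and the one on $\Omega_-$ has compact resolvent. The maps

$$
(\gamma_\pm,\partial_\pm):H^2(\Omega_\pm)\to H^{3/2}(\Sigma)\times H^{1/2}(\Sigma)
$$

are bounded and onto, and Green's formula holds:

$$
(Lw,v)_{\Omega_\pm}-(w,Lv)_{\Omega_\pm}=(\gamma_\pm w,\partial_\pm v)-(\partial_\pm w,\gamma_\pm v).
$$

A function $w\in H^2(\Omega_-)\oplus H^2(\Omega_+)$ lies in $H^2(\mathbb R^n)$ exactly when $\gamma_-w=\gamma_+w$ and $\partial_-w+\partial_+w=0$.

(The trace and gluing statements reduce to those for the normal derivative. Indeed, $\partial_\pm$ is a nowhere vanishing smooth multiple of the normal derivative, plus a first order tangential operator applied to the trace.)

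**(U) Unique continuation** (Aronszajn; see [H85, Theorem 17.2.6]). Let $(b_{jk})$ be smooth, real, symmetric and positive definite on $\mathbb R^d$. Suppose that $v\in H^2_{\rm loc}(\mathbb R^d)$ satisfies $|\sum b_{jk}\partial_j\partial_kv|\le c(|v|+|\nabla v|)$ almost everywhere. If $v$ vanishes on a nonempty open set, then $v=0$.

This applies to $L-\lambda$ on $\mathbb R^n$ and to $L-\partial_s^2$ on $\mathbb R^{n+1}$. Indeed, $L$ equals $-\sum(\operatorname{Re}a_{jk})\partial_j\partial_k$ plus lower order terms with bounded coefficients.

**(P) Poisson integrals** (Fatou and de la Vallée Poussin; see [T09, Chapter 3]). Let $\mu$ be a positive Borel measure on $\mathbb R$ with $\int(1+t^2)^{-1}d\mu<\infty$. Then

$$
p(x)=\lim_{y\downarrow0}\int\frac{y\,d\mu(t)}{(t-x)^2+y^2}
$$

exists and is finite for Lebesgue almost every $x$, and $d\mu_{\rm ac}=\pi^{-1}p\,dx$. Moreover, $p=+\infty$ almost everywhere with respect to the singular part of $\mu$.

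## 4. The dimension count

**Lemma 1.** *Let $r>0$, and let $N\subset E([-r,r])\mathcal H$ be a linear subspace with $AN\subset N$. If every element of $N$ vanishes on $\Sigma$, then $\dim N<\infty$.*

*Proof.* Let $(\varphi_j)$ be an orthonormal basis of $L^2(\Omega_-)$ consisting of Dirichlet eigenfunctions of $L$, with eigenvalues $\lambda_j$. For $u\in N$, Green's formula gives $(Au,\varphi_j)_{\Omega_-}=\lambda_j(u,\varphi_j)_{\Omega_-}$. Since $AN\subset N$, we can iterate:

$$
|\lambda_j|^k\,|(u,\varphi_j)_{\Omega_-}|=|(A^ku,\varphi_j)_{\Omega_-}|\le r^k\|u\|\qquad(k\ge0).
$$

Hence $(u,\varphi_j)_{\Omega_-}=0$ whenever $|\lambda_j|>r$. So restriction to $\Omega_-$ maps $N$ into the finite-dimensional space $\operatorname{span}\{\varphi_j:|\lambda_j|\le r\}$.

It remains to show that this map is injective. Let $u\in N$ vanish on $\Omega_-$. Then so does each $A^ku$, because $A$ is a differential operator. Since $\|A^ku\|_{H^2}\le c(1+r)r^k\|u\|$, the series

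$$
v(\cdot,s)=\sum_{k\ge0}\frac{s^{2k}}{(2k)!}A^ku
$$

is an entire function of $s$ with values in $H^2(\mathbb R^n)$. Thus $v\in H^2_{\rm loc}(\mathbb R^{n+1})$, $\partial_s^2v=Lv$, and $v=0$ on $\Omega_-\times\mathbb R$. By (U), $v=0$, and so $u=v(\cdot,0)=0$. ∎

## 5. Two formulas for $M$

The operator $K=C(A+i)^{-1}:\mathcal H\to\mathcal G$ is bounded by (E). For $g\in\mathcal D$ put

$$
h_g=K^*g,\qquad d\mu_g(t)=(1+t^2)\,d(E(t)h_g,h_g).
$$

**Lemma 2.** *For $z=x+iy\notin\mathbb R$, the operator $M(z)$ is well defined on $\mathcal D$, and*

$$
M(z)g=M(i)g+(z-i)K(A+i)(A-z)^{-1}K^*g,\tag{1}
$$

$$
\operatorname{Im}(M(z)g,g)=\int\frac{y\,d\mu_g(t)}{(t-x)^2+y^2}.\tag{2}
$$

*Proof.* In Case II let $W=H^2(\Omega_-)\oplus H^2(\Omega_+)$, and for $w\in W$ set

$$
Jw=(\partial_-w+\partial_+w,\ \gamma_-w-\gamma_+w),\qquad Cw=(\gamma_-w,\ \partial_+w).
$$

In Case I let $W$ be the subspace where $\gamma_-w=\gamma_+w$, and keep only the first components of $J$ and $C$. Let $L$ act on $W$ separately on the two sides of $\Sigma$. By (E), $J$ maps $W$ onto $\mathcal D$ with kernel $H^2(\mathbb R^n)$. Adding the two Green formulas gives

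$$
(Lw,v)-(w,Lv)=(Cw,Jv)-(Jw,Cv)\qquad(w,v\in W).\tag{3}
$$

Fix $g\in\mathcal D$ and take any $w\in W$ with $Jw=g$. Since $z\in\rho(A)$, the problem $Lw_z=zw_z$, $Jw_z=g$ has exactly one solution in $W$, namely

$$
w_z=w-(A-z)^{-1}(L-z)w.\tag{4}
$$

By the definition of $\Lambda_\pm(z)$, the operator inverted in the definition of $M(z)$ has graph $\{(Cv,Jv):v\in W,\ Lv=zv\}$. Its inverse therefore exists on $\mathcal D$, and $M(z)g=Cw_z$.

Apply (3) to $w_i$ and $v\in H^2(\mathbb R^n)$. This gives $(w_i,(A+i)v)=(g,Cv)$, that is, $w_i=h_g$. Choosing $w=w_i$ in (4), we get

$$
w_z=h_g+(z-i)(A-z)^{-1}h_g=(A-i)(A-z)^{-1}h_g.\tag{5}
$$

Applying $C$ gives (1), since $C=K(A+i)$ on $H^2(\mathbb R^n)$. Finally, (3) with $w=v=w_z$ gives $\operatorname{Im}(M(z)g,g)=y\|w_z\|^2$, which is (2) by (5). ∎

In [BR15], $M$ is also defined at certain real points of $\rho(A)$. The same proof gives (1) at those points.

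## 6. Proof of the theorem

**The set $Z$.** Apply Lemma 1 to the span of all eigenfunctions with $Cu=0$ and eigenvalue in $[-r,r]$. It shows that $Z\cap[-r,r]$ is finite.

In Case II, suppose $Au=\lambda u$ and $Cu=0$. By (E), $\mathbf 1_{\Omega_+}u$ lies in $H^2(\mathbb R^n)$. It solves the same equation and vanishes on $\Omega_-$, so it is zero by (U). Thus $u$ vanishes on $\Omega_+$, and $u=0$ by (U) again. Hence $Z=\emptyset$.

**The measures $\mu_g$ detect the spectrum.** We claim that for every open $U\subset\mathbb R$,

$$
U\cap\sigma_\bullet(A)=\emptyset\iff\mu_{g,\bullet}(U)=0\ \text{ for all }g\in\mathcal D.\tag{6}
$$

Here $\bullet$ is ac or sc. If $U\cap Z=\emptyset$, the subscript may also be omitted on both sides.

It suffices to treat bounded $U$. Let $Q$ be the projection onto the absolutely continuous subspace, the projection onto the singular continuous subspace, or the identity, respectively. Put $N=E(U)Q\mathcal H$, so that $AN\subset N$. The left side of (6) says that $N=\{0\}$. The right side says that $N\perp h_g$ for all $g$. So "$\Rightarrow$" is clear.

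Conversely, the right side gives

$$
(Cu,g)=((A+i)u,h_g)=0\qquad(u\in N,\ g\in\mathcal D).
$$

Hence $C$ vanishes on $N$, and $\dim N<\infty$ by Lemma 1. If $N\ne\{0\}$, it therefore contains an eigenvector of $A$, whose eigenvalue lies in $U\cap Z$. This is impossible for each of the three choices of $Q$. So (6) holds.

**(i)** For any real $\lambda$, the map $\tau$ is the restriction of $(\lambda+i)K$ to $\ker(A-\lambda)$. It is therefore bounded, and $\tau^*=(\lambda-i)E(\{\lambda\})K^*$. By the spectral theorem and dominated convergence,

$$
i\eta(A+i)(A-\lambda-i\eta)^{-1}\to-(\lambda+i)E(\{\lambda\})\quad\text{strongly as }\eta\downarrow0.
$$

So (1) shows that $R_\lambda g$ exists and that

$$
R_\lambda g=-\tau\tau^*g\qquad(\lambda\in\mathbb R,\ g\in\mathcal D).\tag{7}
$$

Since $\tau^*\mathcal D$ is dense in $\ker(A-\lambda)\ominus\ker\tau$, the range of $R_\lambda$ is a dense subspace of $\operatorname{ran}\tau$. In finite dimension the two ranges are equal. For $\lambda\notin Z$ the map $\tau$ is injective, and (i) follows.

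**(iii)** If $\lambda\in\rho(A)$, then (1) provides the continuation. Conversely, suppose that $M$ continues to a disc $O$ around $\lambda$. Shrink $O$ so that $U=O\cap\mathbb R$ misses $Z$. The function in (2) is odd in $y$ and extends continuously across $U$, so $p_g=0$ everywhere on $U$. By (P), $\mu_g(U)=0$ for all $g$. By (6), $U\subset\rho(A)$.

**(ii)** At an isolated eigenvalue the resolvent has a simple pole. By (1), each $M(\cdot)g$ then has at most a simple pole there, with residue $R_\lambda g$. Some residue is nonzero by (i).

Conversely, let $\lambda$ be a pole of $M$. By (iii), $\lambda\in\sigma(A)$, while all other real points near $\lambda$ lie in $\rho(A)$. An isolated point of $\sigma(A)$ is an eigenvalue.

**(iv)** This follows from (i) and (iii).

**(v)** By (2) and (P), $d\mu_{g,\rm ac}=\pi^{-1}p_g\,dx$. Hence (6), applied to $U\cap\Delta$, gives for every open $U$

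$$
U\cap\Delta\cap\sigma_{\rm ac}(A)=\emptyset\iff|U\cap X_g|=0\ \text{ for all }g\in\mathcal D.
$$

The two closed sets in (v) thus miss the same open sets, and so they are equal. Taking $U=\mathbb R$ gives the last assertion, since $0\le p_g<\infty$ almost everywhere.

**(vi)** By (2) and (P), $p_g=+\infty$ almost everywhere with respect to $\mu_{g,\rm sc}$. By (7), $y(M(x+iy)g,g)\to0$ for all $x$ outside the countable set $\sigma_{\rm p}(A)$. Since $\mu_{g,\rm sc}$ has no atoms, $\mu_{g,\rm sc}(\Delta\setminus Y_g)=0$.

Let $U$ be the complement of the right side of (vi). Each $U\cap Y_g$ is countable, so $\mu_{g,\rm sc}(U\cap\Delta)=0$ for all $g$. By (6), $U\cap\Delta$ misses $\sigma_{\rm sc}(A)$. This completes the proof. ∎

## 7. A consequence

The dimension count also shows that in Case I the function $M$ detects the whole essential spectrum, including any points of it in $Z$.

**Corollary.** *A real number $\lambda$ lies outside $\sigma_{\rm ess}(A)$ if and only if $M$ extends holomorphically to a punctured disc around $\lambda$ and $R_\lambda$ has finite rank.*

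*Proof.* A small punctured disc misses $Z$. So by (1) and (iii), the first condition says that $\lambda$ is not an accumulation point of $\sigma(A)$. By (7), the second says that $\tau$ has finite rank. Since $\ker\tau$ is finite-dimensional by Lemma 1, this is equivalent to $\dim\ker(A-\lambda)<\infty$. ∎
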